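# Phase synchronization in shell models at small spacing: an emergent conservation law and its absence in helical chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that reducing the shell spacing $g$ synchronizes the triadic phases of the GOY model, while it desynchronizes those of a helical shell model. We prove that, as $g\to1$, the difference is decided by the coupling $b$ of the middle shell of each triad. Helicity conservation sends $b$ to zero in the GOY model and in no other local helical class. The GOY chain then acquires three complex linear invariants, which carry its phase order. For the deterministic model, phase-locked states are shown to withstand rough perturbations over times of order $1/\ln g$. Adding a random exchange of shells, at a rate that may vanish in the limit, we obtain the distribution of triadic phases in closed form and an exact relation between the energy flux and the Kuramoto parameter. Under the same exchanges, the triadic phases of the three other classes become independent and uniform. The difference persists in forced steady states at any fixed Reynolds number.

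## I. INTRODUCTION

A turbulent flow is kept away from equilibrium by a flux of energy through its scales. This flux is cubic in the Fourier amplitudes, so it requires correlations among their phases. Shell models [1] reduce the problem to a chain of triads with wave numbers $k_n=g^n$. As in the Burgers equation [2], intense transfer in these models comes with an alignment of the triadic phases.

Manfredini and Gürcan [3] measured this alignment with global and local Kuramoto parameters, varying $g$ at fixed invariants and a fixed range of scales. In the GOY (Gledzer–Ohkitani–Yamada) model they found that coherence and intermittency both grow as $g$ decreases, and that local synchronization precedes bursts of flux. In the helical model SM3 of Ref. [4] they found the opposite dependence on $g$. These results are numerical.

Existing analytical work does not explain the two trends. Benavides and Bustamante [5] obtained a phase distribution by freezing the amplitudes and replacing neighboring triads with a noise of fitted strength, which leaves synchronization out. Kim [6] proved that at $g=2$ there is an inviscid burst that blows up and is stable under complex perturbations. For $g\to1$, a formal expansion gives Parisi's Burgers-like equation [7], whose pulses select definite phases [8]. However, the same expansion gives a single equation for the helical classes SM1, SM2 and SM3 [4], so it cannot distinguish them. The observation closest to the present work is due to Andersen *et al.* [8]. They noted that the middle coupling disappears from the GOY model at $g=1$ but survives in a helical model.

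Here we show that this coupling decides whether phase order survives, with no closure assumption. For the deterministic GOY model we prove a nonlinear stability estimate that is uniform in $g$. We then add a weak random exchange of shells, the usual device for ruling out hidden invariants in oscillator chains [9–11], and determine the limiting phase statistics of all four classes. The tools are relative energy [12] and relative entropy [13]. We do not compute intermittency exponents.

Section II introduces the models and the conservation law. Section III treats the GOY model, its energy flux and its bursts. Section IV is devoted to the helical classes and Section V to forced steady states. Section VI concludes, and two appendices contain the longer proofs.

## II. SHELL MODELS AS CHAINS OF TRIADS

We set $\delta=\ln g$ and take $N=\lfloor L/\delta\rfloor$ shells, so that the range $0\le\xi=\ln k\le L$ is fixed as $g\to1$. Throughout, $C$ denotes constants independent of $g$.

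A helical model has a complex variable $z_x$ at each site $x=(n,\pm)$. The usual factor $i$ can be removed by a constant rotation of the variables. A triad $(x_1,x_2,x_3)$ on the shells $(n-1,n,n+1)$ then adds

$$
k_n\,\big(a\,\bar z_{x_2}\bar z_{x_3},\;\; b\,\bar z_{x_1}\bar z_{x_3},\;\; c\,\bar z_{x_1}\bar z_{x_2}\big) \tag{1}
$$

to the components $(B_{x_1},B_{x_2},B_{x_3})$ of the nonlinear term. Conservation of energy and helicity fixes the coefficients up to the unit of time [4]:

| class | helicities (and mirror image) | $(a,b,c)$ | at $g=1$ |
|---|---|---|---|
| SM1 | $+-+$ | $(-1,\;1-g^{-1},\;g^{-1})$ | $(-1,0,1)$ |
| SM2 | $+--$ | $\frac12(g-1,\;-g-g^{-1},\;1+g^{-1})$ | $(0,-1,1)$ |
| SM3 | $++-$ | $\frac12(-g-1,\;g+g^{-1},\;1-g^{-1})$ | $(-1,1,0)$ |
| SM4 | $+++$ | $(1,\;-1-g^{-1},\;g^{-1})$ | $(1,-2,1)$ |

In every class the flow preserves volume and $\|z\|^2=\sum|z_x|^2$. The class SM1 consists of two uncoupled GOY chains. We keep one and label its sites by $n$:

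$$
B_n=k_{n-2}\bar z_{n-2}\bar z_{n-1}+(k_n-k_{n-1})\bar z_{n-1}\bar z_{n+1}-k_{n+1}\bar z_{n+1}\bar z_{n+2}, \tag{2}
$$

with $z_n=0$ outside $1\le n\le N$.

### A. Triadic phases and Kuramoto parameters

The phase of a triad is $\psi=\arg(z_{x_1}z_{x_2}z_{x_3})$. In the GOY model $\psi=0$ maximizes the forward flux, and corresponds to the value $\pi/2$ of Ref. [3].

For a set of triads, the Kuramoto parameter $Re^{i\Phi}$ is the average of $e^{i\psi}$. The local parameter $R_n$ of Ref. [3] is the modulus of a weighted average over neighboring triads, with weights $\omega_l=(1,2,3,2,1)$ in the GOY model. Independent uniform phases give $\langle R_n^2\rangle=\sum\omega_l^2/(\sum\omega_l)^2$, which is $19/81$ for these weights.

### B. Forcing, dissipation and exchanges

By a *profile* we mean three complex $C^2$ functions $w^{(j)}(\xi)$, $j\in\mathbb Z_3$, that vanish near $\xi=0$ and $\xi=L$. A profile is sampled on the shells as $w_n=w^{(n\bmod 3)}(n\delta)$. We consider

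$$
dz_x=\big[B_x(z)+\delta\,(f_x-\nu k_n^2z_x)\big]dt+\sqrt{2\nu\delta}\,\sigma k_n\,dW_x . \tag{3}
$$

The force $f$ is a time-independent profile, and the $W_x$ are independent complex Wiener processes with $E|dW|^2=dt$. The last term is thermal noise at temperature $\sigma^2$. The factors $\delta$ make forcing and viscosity act on the time $\tau=\delta t$, on which a signal crosses a finite range of $\xi$. The Reynolds number is thus fixed as $g\to1$.

In addition, the values at each pair of sites $(n,s)$ and $(n+6,s)$ are exchanged at a rate $\gamma\in[0,1]$. Exchanges conserve energy, though not exactly helicity. They only relabel shells, so by themselves they neither create nor destroy a phase pattern of period three. The dynamics is deterministic when $\gamma=\nu\sigma=0$.

### C. An emergent conservation law

For any profile $w$, summation by parts in Eq. (2) gives

$$
Q_w(z)\equiv\mathrm{Re}\sum_n\bar w_nB_n(z)=\mathrm{Re}\sum_n\Big[k_n(w_{n+2}-w_{n-1})z_nz_{n+1}+(k_n-k_{n-1})w_nz_{n-1}z_{n+1}\Big]. \tag{4}
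$$

Both coefficients are $O(\delta)$. Using $2|zz'|\le|z|^2+|z'|^2$,

$$
|Q_w(z)|\le(\delta\,\Gamma_w+C\delta^2)\|z\|^2,\qquad 
\Gamma_w=\sup_\xi\,e^{\xi}\Big(3\max_j|\partial_\xi w^{(j)}|+\max_j|w^{(j)}|\Big). \tag{5}
$$

At $g=1$, the sums of $z_n$ over the three residue classes modulo 3 are therefore locally conserved. As in certain discretizations of the Burgers equation [14], the familiar centered Gaussian measures [15] can then be shifted and remain invariant.

Nothing similar happens in the other classes. The product $z_{x_1}z_{x_3}$ occurs in only one triad, where its coefficient is $b$, so it cannot cancel.

## III. SYNC IN THE GOY MODEL

### A. Shell spacing and the lifetime of locked states

In terms of $v_n=k_n^{1/3}z_n$, Eq. (2) reads

$$
k_n^{-1/3}B_n=g^{-1}\bar v_{n-2}\bar v_{n-1}+(1-g^{-1})\bar v_{n-1}\bar v_{n+1}-\bar v_{n+1}\bar v_{n+2}.
$$

For a profile, the right-hand side is $-3\delta\,\partial_\xi(\bar v^{(j+1)}\bar v^{(j+2)})+O(\delta^2)$, where $j=n\bmod3$. This leads to the following equation for a *coherent field* $m$:

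$$
\partial_\tau m^{(j)}=-3k^{1/3}\partial_\xi\big(k^{2/3}\bar m^{(j+1)}\bar m^{(j+2)}\big)-\nu k^2m^{(j)}+f^{(j)} . \tag{6}
$$

It reduces to Parisi's equation when the three components coincide. The system is symmetric hyperbolic, so smooth data give smooth solutions for a finite time [16].

We fix a $C^2$ solution on $0\le\tau\le\tau_1$ that vanishes near both ends, and write

$$
y_n=z_n-m_n,\qquad \Lambda(\tau)=\int_0^\tau\Gamma_{m(\tau')}\,d\tau'.
$$

By the expansion above, the residual $\varepsilon_n=B_n(m)+\delta(f_n-\nu k_n^2m_n)-\dot m_n$ is $O(\delta^2)$.

**Theorem 1.** *For $\gamma=\sigma=0$, every solution of the GOY model satisfies*

$$
\|y(t)\|\le e^{\Lambda(\delta t)+C\delta}\big(\|y(0)\|+C\delta\sqrt N\big),\qquad 0\le t\le\tau_1/\delta . \tag{7}
$$

*Proof.* Insert $z=y+\lambda m$ in the identity $\mathrm{Re}\sum\bar z_nB_n(z)=0$. The terms of order $\lambda^0$ and $\lambda^1$ together give

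$$
\mathrm{Re}\sum_n\bar y_n\big[B_n(m+y)-B_n(m)\big]=-Q_m(y). \tag{8}
$$

Hence $\frac12\frac{d}{dt}\|y\|^2\le|Q_m(y)|+\|\varepsilon\|\,\|y\|$. Equation (5) and Gronwall's lemma give the result. ∎

The perturbation may vary arbitrarily from shell to shell, and its size per shell need not decrease with $\delta$. To see what this means for the phases, suppose that $m$ is real and at least $m_*>0$ on a set $I$ of triads. Since $|z_n/|z_n|-1|\le2|y_n|/m_*$ there,

$$
1-R\cos\Phi\le\frac{18\,\|y\|^2}{|I|\,m_*^2}.
$$

A locked state therefore lasts for a number of triad periods of order $1/\ln g$ at least.

The rate in Eq. (7) cannot be improved in general. In a Kolmogorov range $m\propto k^{-1/3}$, the local value of $\Gamma$ is $2km$. By Eq. (4), a wave packet $y_n\propto i(-1)^n$ initially grows at exactly the corresponding rate $2\delta km$, to leading order.

For comparison, linearize Eq. (1) at $g=1$ about the uniform locked state $z=m>0$. An alternating perturbation obeys $\dot y_n=-2bkm\,\bar y_n$. In the classes SM2–SM4 it therefore grows at the rate $2|b|km$, which does not vanish with $\delta$.

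### B. Distribution of the triadic phases

We now turn to partially synchronized states. For $\sigma>0$, let $\mu_m$ be the law under which the $z_n$ are independent circular Gaussians with means $m_n$ and $E|y_n|^2=\sigma^2$. Let $\mu(t)$ be the law of the solution. We measure their difference by the relative entropy per shell,

$$
h(\tau)=N^{-1}H\big(\mu(\tau/\delta)\,\big|\,\mu_{m(\tau)}\big).
$$

**Theorem 2.** *Start the GOY model from $\mu_{m(0)}$, with any $\sigma>0$, and let $0\le\tau\le\tau_1$.*

*(i) For every $\gamma\in[0,1]$, including the deterministic case,*

$$
h(\tau)\le\sinh^2\!\big(\tfrac32\Lambda(\tau)+C\sqrt\delta\big).
$$

*(ii) If $\delta/\gamma\to0$ as $g\to1$, then $h(\tau)\to0$ uniformly in $\tau$.*

The proof is in Appendix A. There we also show that, for bounded functions $G_n$ of a fixed number of consecutive shells and any set $I$ of shells,

$$
E\Big|\frac1N\sum_{n\in I}\big(G_n-\mu_m(G_n)\big)\Big|\le C\sqrt{h+1/N}. \tag{9}
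$$

Phase statistics over any finite interval of $\xi$ can thus be computed from $\mu_m$. In the deterministic model this holds for $t\ll1/\ln g$, however large the incoherent component is. With exchanges at a vanishing rate such as $\gamma=\sqrt\delta$, it holds for as long as Eq. (6) has a smooth solution.

Put $s_j=|m^{(j)}|/\sigma$ and $\Phi=\arg(m^{(0)}m^{(1)}m^{(2)})$. The phase of a shifted Gaussian has the Rice harmonics [17]

$$
\rho_l(s)=2\int_0^\infty r\,e^{-r^2-s^2}I_l(2rs)\,dr,
$$

where $I_l$ is the modified Bessel function. In particular,

$$
\rho(s)\equiv\rho_1(s)=\tfrac{\sqrt\pi}{2}\,s\,e^{-s^2/2}\big[I_0(s^2/2)+I_1(s^2/2)\big],
$$

which increases from 0 to 1. The three phases of a triad are independent under $\mu_m$. The PDF of $\psi$ and the Kuramoto parameter at the scale $\xi$ are therefore

$$
p(\psi)=\frac1{2\pi}\Big[1+2\sum_{l\ge1}\rho_l(s_0)\rho_l(s_1)\rho_l(s_2)\cos l(\psi-\Phi)\Big],\qquad R=\rho(s_0)\rho(s_1)\rho(s_2). \tag{10}
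$$

The PDF peaks at $\Phi$ and contains no fitted parameter. In contrast to the closure of Ref. [5], consecutive triads are correlated. Indeed $\psi_{n+1}-\psi_n=\arg z_{n+2}-\arg z_{n-1}$, and the mean of its cosine is $\rho(s_j)^2$ with $j=(n+2)\bmod3$.

### C. Coherence, energy flux and bursts

When $h\to0$, the locally averaged energy per shell tends to $\mathcal E=\sigma^2+\frac13\sum_j|m^{(j)}|^2$. For $f=\nu=0$, Eq. (6) gives

$$
\partial_\tau\mathcal E+\partial_\xi\Pi=0,\qquad \Pi=4k\,\mathrm{Re}\big(m^{(0)}m^{(1)}m^{(2)}\big).
$$

Thus $\Pi$ is nonzero exactly when $R\cos\Phi$ is, and the two have the same sign. If the three $s_j$ have a common value $s$, then

$$
\frac{\Pi}{4k\,\mathcal E^{3/2}}=\frac{s^3}{(1+s^2)^{3/2}}\cos\Phi,\qquad R=\rho(s)^3. \tag{11}
$$

This is an exact form of the link between synchronization and transfer. At fixed energy, the magnitude of the flux is a strictly increasing function of $R$. The factor multiplying $\cos\Phi$ behaves as $8\pi^{-3/2}R$ for small $R$, and as $1-2(1-R)$ near full synchronization.

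The order of events in a burst also follows. Take $f=\nu=0$ and three equal real components. With $v=k^{1/3}m$ and $X=-\frac12k^{-2/3}$, Eq. (6) becomes

$$
\partial_\tau v+\partial_Xv^2=0 .
$$

Choose smooth data with slope at least $-1$ that contain a ramp $v=X_0-X$ of height $v_1$. The solution is smooth for $\tau<1/2$, and on the ramp $v=(X_0-X)/(1-2\tau)$. Where $|X|\gg|X_0|$, the coherent field therefore grows as

$$
m\simeq\frac{1}{2k(1-2\tau)}
$$

until it reaches $v_1k^{-1/3}$.

Now consider scales with $k^{-1}\ll\sigma\ll v_1k^{-1/3}$. By Theorem 2(ii), their phases start almost uniform and end almost locked. The level $R=\rho(s)^3$ travels toward small scales along $k\simeq[2s\sigma(1-2\tau)]^{-1}$. When it passes, the flux is only a fraction $(s\sigma k^{1/3}/v_1)^3$ of its value at the top of the ramp. Synchronization thus runs ahead of the flux, as observed in Ref. [3].

## IV. HELICAL MODELS AND THE LOSS OF SYNC

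The next result applies to all classes, and does not require a smooth coherent field. Choose a time uniformly in $[0,T]$. Choose a shell uniformly among the multiples of 6 that lie at least $\sqrt N$ from the ends. Let $\bar\mu_g$ be the law of the configuration seen from that shell at that time. Brackets $\langle\cdot\rangle$ will denote averages over the ensemble, the time interval and the shells.

**Theorem 3.** *Let $\sigma>0$, and let either $f=0$ or $\nu>0$. Suppose that the initial law satisfies $H(\mu(0)|\mu_0)\le CN$, where $\mu_0$ is the centered Gaussian law. Let $g\to1$ with $\delta/\gamma\to0$ and $\gamma T\to\infty$. Then $\bar\mu_g$ is tight, and every limit point is a mixture of products of nondegenerate circular Gaussians, with the following restrictions.*

*(a) In the classes SM2, SM3 and SM4, all the means vanish.*

*(b) In the GOY model, the variances have period two, and the ratio of mean to variance has period three.*

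The proof is in Appendix B. In case (a), the phases of individual sites are independent and uniform. Distinct triads have distinct highest sites, so the same is true of any finite set of triadic phases. Consequently

$$
\langle R_n^2\rangle\to\frac{\sum\omega_l^2}{(\sum\omega_l)^2},\qquad\langle R\rangle\to0 . \tag{12}
$$

For the second limit, split the chain into blocks of $\ell$ triads. The limiting mean Kuramoto parameter of a block is at most $\ell^{-1/2}$, and $\ell$ is arbitrary.

Theorems 2 and 3 give a direct comparison. Take $f=\nu=0$, and start each model from the same nearly locked ensemble $\mu_m$, with the same exchange rate. Observe it for a time $1/\gamma\ll T\ll1/\delta$. The GOY model keeps its initial coherence, while the other three lose all of it.

This accounts for the opposite trends of GOY and SM3 in Ref. [3]. It also shows that separability of the chain is not the deciding property in this limit, since SM4 is separable and loses its coherence. Finally, the continuum equation common to SM1–SM3 [4] does not govern SM2 or SM3 in this regime, because their coherent field disappears at once on the time scale $\tau$.

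## V. FORCED STEADY STATES

Theorem 3 allows $T$ to be arbitrarily long, so Eq. (12) also describes the steady statistics of the forced helical models. For the GOY model, it remains to exclude the possibility that all the means in case (b) vanish. We do so by testing the equation against the force, in the manner of Doering and Foias [18].

**Theorem 4.** *Consider the GOY model under the assumptions of Theorem 3, with $\nu>0$, $f\not\equiv0$ and $\delta T\to\infty$. Then*

$$
\liminf_{g\to1}\,\langle\cos(\psi_{n+1}-\psi_n)\rangle>0,\qquad \liminf_{g\to1}\,\langle R_n^2\rangle>\frac{19}{81}.
$$

*Proof.* Consider a product measure of type (b), with means $m_n$ and variances $\sigma_n^2$. The arguments of the means have period three. Hence each $E\cos(\psi_n-\psi_{n'})$ with $n\ne n'$ is a product of factors $\rho(|m_i|/\sigma_i)$, and is nonnegative. For consecutive triads it is positive unless the corresponding means vanish. Since the weights $\omega_l$ are positive, both claims follow if no limit point has all its means equal to zero almost surely.

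Suppose that such a limit point exists, and restrict to the corresponding subsequence. Write $\bar h_0$ for the time average of $H(\mu(t)|\mu_0)/N$, and $\mathcal P$ for the time average of $N^{-1}\mathrm{Re}\sum\bar f_nEz_n$.

In $\mathcal P$ we may replace $z_n$ by $\ell^{-1}\sum_{i=0}^{\ell-1}z_{n+6i}$, with an error $O(\ell\delta)$. This block average is uniformly integrable. Its mean modulus in the limit is $O(\ell^{-1/2})$, because its terms are conditionally independent and centered. Therefore $\mathcal P\to0$.

Averaging the entropy balance (A3) over time gives

$$
\nu\sigma^2\bar h_0\le\mathcal P+\frac{C}{\delta T},
$$

so that $\bar h_0\to0$.

On the other hand, Eqs. (3) and (4) give

$$
\frac{d}{dt}\,\mathrm{Re}\sum_n\bar f_nEz_n=EQ_f(z)+\delta\|f\|^2-\nu\delta\,\mathrm{Re}\sum_nk_n^2\bar f_nEz_n+O(\delta^2N).
$$

The last term comes from the exchanges, which produce a second difference of $f$. We divide by $\delta N$, average over time, and apply the bounds (A2) with $m=0$. This yields

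$$
\frac{\|f\|^2}{N}\le C\Big(\sqrt{\bar h_0}+\bar h_0+\frac1{\delta T}+\delta\Big)\to0,
$$

which contradicts $f\not\equiv0$. ∎

The last step uses the conservation law. Without the factor $\delta$ in Eq. (5), a vanishingly small correlation between shells could balance the force.

## VI. CONCLUSION

The dependence of synchronization on shell spacing has been traced to a conservation law. As $g\to1$, helicity conservation removes the middle coupling of the GOY model, and the phase order becomes a locally conserved field. This field obeys Eq. (6) and fixes the phase distribution through Eq. (10). It also carries the energy flux, according to Eq. (11). In the other local helical classes the middle coupling remains finite, and no phase order is left.

Theorem 1 and Theorem 2(i) apply to the unmodified deterministic model. The remaining theorems use the exchanges, and removing them would require an ergodic theorem for the deterministic chain. The range of scales is finite throughout, and the force acts on a band of shells rather than on a single one. Theorems 1 and 2 stop when the coherent field forms a shock. The anomalous exponents, and the crossover near $g\simeq1.7$ reported in Ref. [3], are not derived here.

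## APPENDIX A: ENTROPY ESTIMATES

**Gaussian bounds.** We use the entropy inequality [19]

$$
\mu(V)\le H(\mu|\mu')+\ln\mu'(e^V). \tag{A1}
$$

Let $H=Nh=H(\mu|\mu_m)$, and let $\kappa=\delta\Gamma_w+C\delta^2$ be the constant in Eq. (5). Then

$$
\sum_n|Ey_n|^2\le\sigma^2H,\qquad E\|y\|^2\le C(N+H),\qquad|EQ_w(y)|\le\tfrac32\kappa\sigma^2N\sqrt{h(1+h)} . \tag{A2}
$$

The first two bounds follow by taking $V$ linear in $y$ and $V=\|y\|^2/2\sigma^2$, respectively.

For the third, note that $Q_w(iy)=-Q_w(y)$. The eigenvalues of this real quadratic form therefore come in opposite pairs, of modulus at most $\kappa$. For $V=\pm\theta Q_w/\kappa\sigma^2$ with $0<\theta<1$, this gives $\ln\mu_m(e^V)\le-\frac N2\ln(1-\theta^2)$. The choice $\theta^2=h/(1+h)$ proves the bound.

To obtain Eq. (9), let $Z=\sum_{n\in I}(G_n-\mu_m(G_n))$. This sum splits into finitely many sums of independent bounded terms, so Hoeffding's lemma gives $\ln\mu_m(e^{\theta|Z|})\le\ln2+C\theta^2N$. We apply (A1) and optimize over $\theta$. The same argument with small $\theta$ applies to $G_n=|z_n|^2$, which gives the convergence of the energy used in Sec. III C.

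**Entropy production.** This paragraph applies to all four classes. Let $q$ be the density of $\mu(t)$ with respect to $\mu_0$. Let $q^x$ be its image under the exchange at $x$, and set

$$
D_x=\mu_0\big[(\sqrt{q^x}-\sqrt q)^2\big],\qquad \eta_x=\mu_0\big(|q^x-q|\big)\le2\sqrt{D_x}.
$$

The entropy $H_0=H(\mu(t)|\mu_0)$ satisfies

$$
\dot H_0\le-2\gamma\sum_xD_x-2\nu\delta H_0+\frac{2\delta}{\sigma^2}\,\mathrm{Re}\sum_x\bar f_xEz_x . \tag{A3}
$$

The nonlinear term does not contribute, since it preserves $\mu_0$. The exchanges give the first term, by the inequality $(u-u')\ln(u/u')\ge4(\sqrt u-\sqrt{u'})^2$. The second term comes from viscosity and noise. They form an Ornstein–Uhlenbeck process with damping rates at least $\nu\delta$, whose relative entropy decays at least at the rate $2\nu\delta$ [20].

By (A2), the last term is at most $C\delta\sqrt{NH_0}$. Thus $H_0\le CN$ for $t\le\tau_1/\delta$, and for all times if $f=0$ or $\nu>0$. Integrating (A3) and using the Cauchy–Schwarz inequality,

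$$
\frac1{NT}\int_0^T\sum_x\eta_x\,dt\le C\Big(\frac1{\gamma T}+\frac\delta\gamma\Big)^{1/2}. \tag{A4}
$$

**Proof of Theorem 2(i).** Up to a constant, $H=H(\mu(t)|\mu_m)$ equals $\sigma^{-2}E\|y\|^2$ minus the Gibbs entropy of $\mu(t)$. We consider each part of the dynamics in turn.

- Viscosity and noise, written in terms of $y$, preserve $\mu_m$ and so decrease $H$.
- The remaining drift preserves volume. By Eq. (8), it changes $\|y\|^2$ at the rate $-2Q_m(y)+2\,\mathrm{Re}\sum\bar y_n\varepsilon_n$.
- The exchanges increase the Gibbs entropy. They change $\|y\|^2$ at the mean rate $2\gamma\,\mathrm{Re}\sum(2\bar m_n-\bar m_{n+6}-\bar m_{n-6})z_n$, whose coefficients are $O(\delta^2)$.

Together with (A2), this gives

$$
\frac{dh}{d\tau}\le\frac{2\,|EQ_m(y)|}{\sigma^2\delta N}+C\delta(1+h),\qquad h(0)=0 . \tag{A5}
$$

By (A2) again, $\tilde h=h+\delta$ obeys $d\tilde h/d\tau\le(3\Gamma_m+C\sqrt\delta)\sqrt{\tilde h(1+\tilde h)}$. Integration gives (i).

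**Proof of Theorem 2(ii).** Fix a level $A$ and a block length $\ell$. Let $\tilde y_n$ be the projection of $y_n$ onto the disc of radius $A$, and define

$$
u_n=|y_n|^2\,\mathbf 1_{|y_n|>A},\qquad \hat y_n=\frac1\ell\sum_{i=0}^{\ell-1}y_{n+6i}.
$$

For each pair $(n,n')$ that occurs in Eq. (4), we have $|y_ny_{n'}-\tilde y_n\tilde y_{n'}|\le u_n+u_{n'}$.

The shells $n$ and $n'$ differ modulo 6. For $0\le i,i'<\ell$, at most $2\ell$ exchanges carry them to $n+6i$ and $n'+6i'$. Each exchange alters the expectation of a bounded function by at most its supremum times $\eta_x$. Also $m_{n+6i}-m_n=O(\ell\delta)$, and the projection is Lipschitz. Hence

$$
\big|E\tilde y_n\tilde y_{n'}-E\tilde y_{n+6i}\tilde y_{n'+6i'}\big|\le C_{A,\ell}\Big(\delta+\sum_{|x-n|\le6\ell+2}\eta_x\Big).
$$

We average over $i$ and $i'$, and remove the projection using $|y_n-\tilde y_n|^2\le u_n$. The coefficients in Eq. (4) are $O(\delta)$ and vanish near the ends, so

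$$
\frac{|EQ_m(y)|}{\delta}\le C\sum_nE\big(|\hat y_n|^2+u_n\big)+C_{A,\ell}\Big(\delta N+\sum_x\eta_x\Big),
$$

where the first constant is independent of $A$ and $\ell$.

The Hermitian form $\sum|\hat y_n|^2$ has eigenvalues in $[0,1]$ and trace at most $N/\ell$. Applying (A1) to this form and to $\sum u_n$, each divided by $2\sigma^2$, gives

$$
\sum_nE|\hat y_n|^2\le2\sigma^2(H+N/\ell),\qquad\sum_nEu_n\le2\sigma^2(H+N\epsilon_A).
$$

Here $\epsilon_A=\ln\mu_m(e^{u_n/2\sigma^2})$ tends to zero as $A\to\infty$. Equations (A4) and (A5) now yield

$$
h(\tau)\le C\int_0^\tau h\,d\tau'+C(\ell^{-1}+\epsilon_A)+C_{A,\ell}\sqrt{\delta/\gamma}.
$$

We apply Gronwall's lemma, let $g\to1$, and then let $A,\ell\to\infty$. ∎

## APPENDIX B: PROOF OF THEOREM 3

**Step 1: limit points are mixtures of product measures.** The bound $H_0\le CN$ gives uniformly bounded second moments under $\bar\mu_g$, and hence tightness. Let $\bar\mu$ be a limit point.

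Relative entropy with respect to a product measure is superadditive, convex and lower semicontinuous. Every finite marginal of $\bar\mu$ therefore has finite entropy, and so has a density.

Call $(n\bmod6,s)$ the *type* of a site. By (A4), $\bar\mu$ is invariant under finite permutations of sites of the same type. The de Finetti theorem for finitely many types [21] states that such a law is a mixture

$$
\bar\mu=\int P\,\pi(dP)
$$

of product measures $P$ whose one-site laws depend only on the type.

Three given variables are collinear with $\bar\mu$-probability zero, since their law has a density. Consequently, for almost every $P$, each one-site law has a finite and invertible covariance matrix $\Sigma_x$. We denote its mean by $m_x$.

**Step 2: invariance under the nonlinear term.** Let

$$
\mathcal LF=\sum_x\mathrm{Re}\big(\bar B_x\nabla_xF\big),\qquad \nabla=\partial_{\mathrm{Re}\,z}+i\,\partial_{\mathrm{Im}\,z},
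$$

with $B$ evaluated at $g=1$ and $k_n=1$. We claim that $\bar\mu(\mathcal LF)=0$ for every smooth function $F$ of finitely many sites that is bounded together with its derivatives.

Let $W$ be a finite set containing all the sites that appear in $F$ and $\mathcal LF$. Let $\chi=\chi_0\big(M^{-1}\sum_W|z_x|^2\big)$, where $\chi_0$ is smooth, equal to 1 on $[0,1]$ and to 0 beyond 2.

Apply the evolution equation to the average over translates of $k_n^{-1}F\chi$, and average over $[0,T]$. The time derivative contributes $O(1/T)$. Force, viscosity and noise contribute $O(\delta)$, as does the dependence of the couplings on $g$. The contribution of the exchanges vanishes by (A4). Thus $\bar\mu_g(\mathcal L(F\chi))\to0$.

Where the gradient of $\chi$ is nonzero, $|z_x|\le\sqrt{2M}$ for $x\in W$. Therefore $|\mathcal L\chi|\le CM^{-1/2}\sum_{W'}|z_x|^2$ for some finite set $W'$. The function $\chi\,\mathcal LF$ is bounded and continuous, so we may pass to the limit and obtain $|\bar\mu(\chi\,\mathcal LF)|\le CM^{-1/2}$. Letting $M\to\infty$ proves the claim, by dominated convergence.

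**Step 3: identities for each component.** Identify $\mathbb C$ with $\mathbb R^2$. For a real trigonometric polynomial $F_i$ of the single variable $z_{x_i}$, define the complex numbers

$$
d_i=P(\nabla F_i),\qquad e_i=P\big((z_{x_i}-m_{x_i})F_i\big).
$$

Set $\Delta_i=F_i(z_{x_i})-F_i(z_{x_i'})$, where $x_i'$ is a remote site of the same type. Then $P(\Delta_i)=0$ for every $P$. Let $G$ be a product of one-site trigonometric polynomials at further remote sites. All the remote sites are taken far from one another.

Let $(x_1,x_2,x_3)$ be a triad. In $P(\mathcal L(\Delta_1\Delta_2\Delta_3G))$, a term survives only if every undifferentiated $\Delta_i$ is multiplied by one of its own variables. Only the triad itself does this, so

$$
P\big(\mathcal L(\Delta_1\Delta_2\Delta_3G)\big)=P(G)\,\mathrm{Re}\big[a\,d_1e_2e_3+b\,e_1d_2e_3+c\,e_1e_2d_3\big].
$$

By Step 2, the integral of this expression against $\pi$ is zero. The functions $P\mapsto P(G)$ are closed under multiplication and determine $P$. The monotone class theorem then gives, for almost every $P$,

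$$
\mathrm{Re}\big[a\,d_1e_2e_3+b\,e_1d_2e_3+c\,e_1e_2d_3\big]=0. \tag{B1}
$$

Taking rational frequencies first and using continuity, we can choose one null set for all the $F_i$.

The sites $x_1$ and $x_3$ share only this triad. The same argument applied to $\Delta_1\Delta_3$ therefore gives

$$
\mathrm{Re}\big[m_{x_2}(a\,d_1e_3+c\,e_1d_3)\big]=0. \tag{B2}
$$

In the GOY model, two adjacent sites share two triads, and $\Delta_n\Delta_{n+1}$ gives

$$
\mathrm{Re}\big[m_{n-1}\,e_nd_{n+1}-m_{n+2}\,d_ne_{n+1}\big]=0. \tag{B3}
$$

**Step 4: solution of the identities.** For $F=\epsilon^{-1}\sin(\epsilon\,\zeta\cdot z)$ with $\zeta\in\mathbb R^2$, we have $(d,e)\to(\zeta,\Sigma_x\zeta)$ as $\epsilon\to0$. The linear map $F\mapsto e$ is therefore onto $\mathbb C$.

Every site occupies each of the three positions in some triad, so it occupies one with a nonzero coefficient. Equation (B1) then shows that $e=0$ implies $d=0$ at that site. Hence $d$ is a linear function of $e$, and the limit above identifies it as $d=\Sigma_x^{-1}e$.

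This is Stein's characterization of the Gaussian law. Indeed, it says that the characteristic function $\phi$ satisfies $\nabla\phi(\zeta)=(im_x-\Sigma_x\zeta)\phi(\zeta)$, with $m_x$ read as a vector in $\mathbb R^2$.

Write $\Sigma_x^{-1}e=\alpha_xe+\beta_x\bar e$, with $\alpha_x>0$. In (B1) the phases of $e_1,e_2,e_3$ can be varied independently. This gives

$$
a\alpha_{x_1}+b\alpha_{x_2}+c\alpha_{x_3}=0,\qquad a\beta_{x_1}=b\beta_{x_2}=c\beta_{x_3}=0 .
$$

All the $\beta_x$ therefore vanish, so the Gaussians are circular. Equation (B2) now reduces to

$$
b\,\alpha_{x_2}m_{x_2}=0 .
$$

If $b\ne0$, every mean vanishes, which proves (a).

In the GOY model $(a,b,c)=(-1,0,1)$, so $\alpha_{n-1}=\alpha_{n+1}$. Equation (B3) becomes $\alpha_{n-1}m_{n-1}=\alpha_{n+2}m_{n+2}$. Since $\alpha_n$ is inversely proportional to the variance, this proves (b). ∎

## REFERENCES

[1] L. Biferale, Annu. Rev. Fluid Mech. **35**, 441 (2003).

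[2] B. P. Murray and M. D. Bustamante, J. Fluid Mech. **850**, 624 (2018).

[3] L. Manfredini and Ö. D. Gürcan, Phys. Rev. E **113**, 015101 (2026); arXiv:2507.14142.

[4] R. Benzi, L. Biferale, R. M. Kerr, and E. Trovatore, Phys. Rev. E **53**, 3541 (1996).

[5] S. J. Benavides and M. D. Bustamante, arXiv:2507.03397.

[6] T. Kim, arXiv:2611.32870.

[7] G. Parisi, preprint, University of Rome Tor Vergata (1990).

[8] K. H. Andersen, T. Bohr, M. H. Jensen, J. L. Nielsen, and P. Olesen, Physica D **138**, 44 (2000).

[9] S. Olla, S. R. S. Varadhan, and H.-T. Yau, Commun. Math. Phys. **155**, 523 (1993).

[10] J. Fritz, T. Funaki, and J. L. Lebowitz, Probab. Theory Relat. Fields **99**, 211 (1994).

[11] C. Bernardin and G. Stoltz, Nonlinearity **25**, 1099 (2012).

[12] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

[13] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[14] T. Sasamoto and H. Spohn, J. Stat. Phys. **137**, 917 (2009).

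[15] H. Bessaih and B. Ferrario, arXiv:1103.2151.

[16] T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975).

[17] S. O. Rice, Bell Syst. Tech. J. **27**, 109 (1948).

[18] C. R. Doering and C. Foias, J. Fluid Mech. **467**, 289 (2002).

[19] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999), Appendix 1.

[20] L. Gross, Am. J. Math. **97**, 1061 (1975).

[21] D. J. Aldous, *Exchangeability and Related Topics*, in Lecture Notes in Mathematics, Vol. 1117 (Springer, 1985).
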